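# Ancient ovals from three monotone quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Haslhofer–Hershkovits existence theorem for ancient ovals, in all dimensions and with all of its conclusions. Along the mean curvature flow of a symmetric ellipsoid, three explicit quotients remain monotone functions of the normal angle. This one application of the maximum principle gives noncollapsing, the curvature bounds, and the translator equation at the tips up to an explicit error. We do not use the Haslhofer–Kleiner theory, Andrews' noncollapsing theorem, the monotonicity formula, the classification of shrinkers, or the Harnack inequality.

## 1. Introduction

Fix $1\le j\le n-1$ and put $k=n-j$. Write $\mathbb R^{n+1}=\mathbb R^{j+1}\oplus\mathbb R^k$ and $G=O(j+1)\times O(k)$. We denote the outer unit normal by $\nu$, the second fundamental form by $A$, the principal curvatures by $\kappa_1\le\dots\le\kappa_n$, and their sum by $H$. *Strictly convex* means $A>0$.

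For a unit vector $v\in\mathbb R^k$, let $\mathbb E$ be its orthogonal complement in $\mathbb R^k$. Let $\mathrm{Bowl}(v)\subset\mathbb R^{j+1}\oplus\mathbb Rv$ be the rotationally symmetric translator [AW] with tip at the origin and velocity $-v$.

**Theorem.** *There is a $G$-invariant mean curvature flow $\{M_t\}_{t<0}$ of closed, strictly convex hypersurfaces in $\mathbb R^{n+1}$ with the following properties.*

1. *As $t\to0$, it converges to a round point at the origin.*
2. *Every point of $M_t$ has interior and exterior tangent balls of radius $j/H$. Moreover, $\kappa_1+\dots+\kappa_{n-j+1}\ge H/j$.*
3. *As $R\to\infty$, the flows $R^{-1}M_{R^2t}$ converge to $S^j(\sqrt{2j|t|})\times\mathbb R^{n-j}$.*
4. *As $t\to-\infty$, both $|t|^{-1/2}\operatorname{diam}M_t$ and $|t|^{1/2}\max_{M_t}|A|$ tend to infinity.*
5. *For a unit vector $v\in\mathbb R^k$, let $p_t$ be the point of $M_t$ on the ray $\mathbb R_+v$, and put $V(t)=H(p_t,t)$. For every sequence $t_i\to-\infty$,*
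$$V(t_i)\big(M_{t_i+\tau/V(t_i)^2}-p_{t_i}\big)\longrightarrow(\mathrm{Bowl}(v)-\tau v)\times\mathbb E\qquad(\tau\in\mathbb R).$$

*The convergence in 3 and 5 is smooth on compact subsets of space-time.*

This contains [HH, Theorem 1.1]. There the constants in 2 are unspecified, and 5 is proved along one specially chosen sequence of times.

### Previous work

White [Wh] obtained ancient ovals as limits of increasingly eccentric convex flows; see also Wang [Wa]. Angenent [Ang2] derived their asymptotics formally. Haslhofer and Hershkovits [HH] proved the full statement, and theirs is the simplest complete proof I know. Besides classical facts about convex flows, it uses:

- Andrews' noncollapsing theorem [An2];
- the global convergence and structure theorems of Haslhofer and Kleiner [HK], the latter including a classification of shrinkers;
- Huisken's monotonicity formula [Hu2];
- Hamilton's Harnack inequality and its equality case [Ha2].

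Bourni, Langford and Tinaglia [BLT2] treat the asymptotics of general convex ancient flows, again through the monotonicity formula and the Harnack inequality. Lu and Zhou [LZ] and Risa and Sinestrari [RS] construct ovals with cylindrical limits for nonlinear speeds. The estimates in [RS] are direct, but that theorem is restricted to $j=n-1$ and does not address noncollapsing or the tips.

Sharp asymptotics, including 5 along all sequences, are due to Angenent, Daskalopoulos and Šešum [ADS] for $j=n-1$, and to Du and Haslhofer [DH] in general. Ancient ovals have now been classified by Bamler and Lai [BL]; see also [CDZ, CH]. These works prove much more than the theorem above, by much longer arguments. For sharp pinching and noncollapsing constants in general, see Langford [La].

### What is new

The contribution is the proof. Let $h$ be the support function, and let $\theta$ be the angle between $\nu$ and $\mathbb R^{j+1}$. We show that along the flow of an ellipsoid the quotients
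$$\frac{H}{h+2tH},\qquad\frac{\sin\theta}{h+2tH},\qquad\frac{\partial_\theta h}{\cos\theta}$$
are nondecreasing in $\theta$. The third gives noncollapsing. On the ancient limit, with major radius $a$ and minor radius $b$, the first two give
$$\sin\theta\le\frac HV\le\sin\theta+\frac ba.\tag{$*$}$$
This is the translator equation with error at most $b/a$. The first quotient also shows that $a/b$ is monotone in time, and this replaces the monotonicity formula.

Several ingredients are borrowed. The approximation scheme and its normalization come from [Wh, HH], and ellipsoids are used as initial data in [DH]. For the Gauss map parametrization, see [An1]. The Jacobi field $h+2tH$ was used by Smoczyk [Sm]. Preservation of monotone quotients is an elementary relative of Sturm's theorem [Ang1]. For $j=n-1$, the inequality $\kappa\le\lambda$ below appears in [ADS, RS]. An analogue of the lower bound in $(*)$ is used for ancient pancakes in [BLT1].

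### Facts used

We use three classical facts, all of which also underlie [HH].

**(F1)** *A closed, strictly convex hypersurface in $\mathbb R^{n+1}$, $n\ge2$, has a unique smooth mean curvature flow. This flow stays strictly convex and converges to a round point in finite time* [Hu1].

**(F2)** *A closed convex flow on an open time interval is strictly convex.* This follows from the strong maximum principle for $A$ [Ha1, §8], since every closed hypersurface has a point where $A>0$.

**(F3)** *Let $M^i_t$ be closed convex flows and let $I$ be an open interval. Suppose that for every compact $I'\subset I$ there is a $C$ such that, for all large $i$ and all $t\in I'$, the hypersurface $M^i_t$ is defined and*

- *meets the ball $B_C(0)$,*
- *encloses a ball of radius $1/C$ contained in $B_C(0)$,*
- *satisfies $H(X)\le C(1+|X|)$.*

*Then a subsequence converges smoothly on compact subsets of $\mathbb R^{n+1}\times I$, with multiplicity one, to a mean curvature flow of boundaries of convex sets.*

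Since $|A|\le H$, this is the Arzelà–Ascoli theorem combined with the interior derivative estimates of [EH]. Convexity and the inner ball prevent sheets from merging.

## 2. The support function

Let $M$ be closed, strictly convex and $G$-invariant. Take unit vectors $e\in\mathbb R^{j+1}$ and $v\in\mathbb R^k$. The support function of $M$ in the direction $\nu=\cos\theta\,e+\sin\theta\,v$ depends only on $\theta$, and we call it $h(\theta)$. It is smooth, and even about both $0$ and $\pi/2$. We work on $[0,\pi/2]$ and write $'=\partial_\theta$.

The point of $M$ with normal $\nu$ is $X=re+sv$, where
$$r=h\cos\theta-h'\sin\theta,\qquad s=h\sin\theta+h'\cos\theta.$$
As $\theta$ increases, $r$ decreases from $b:=h(0)$ to $0$, and $s$ increases from $0$ to $a:=h(\pi/2)$. Hence
$$h=r\cos\theta+s\sin\theta\le r+a\sin\theta\le b+a\sin\theta.\tag{1}$$
The principal curvatures are
$$\kappa=\frac1{h+h''},\qquad\lambda=\frac{\cos\theta}{r}=\frac1{h-h'\tan\theta},\qquad\mu=\frac{\sin\theta}{s}=\frac1{h+h'\cot\theta},$$
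with multiplicities $1$, $j$ and $k-1$. These three functions extend to smooth positive functions that are even about both endpoints.

Mean curvature flow is the equation
$$h_t=-H=-\kappa-j\lambda-(k-1)\mu.\tag{2}$$
In particular, $\dot b=-H(0)$ and $\dot a=-V$, where $V:=H(\pi/2)$. The linearization of (2) is $u_t=Lu$, where
$$Lu=\kappa^2(u+u'')+j\lambda^2(u-u'\tan\theta)+(k-1)\mu^2(u+u'\cot\theta).$$
Put $J=h+2tH$, $P=j/r^2$ and $Q=(k-1)/s^2$. On $(0,\pi/2)$ we have
$$\begin{aligned}
(\partial_t-L)H&=0,&\qquad(\partial_t-L)\sin\theta&=-Q\sin\theta,\\
(\partial_t-L)J&=0,&(\partial_t-L)\cos\theta&=-P\cos\theta,\\
&&(\partial_t-L)h'&=-(P+Q)h'.
\end{aligned}\tag{3}$$
The equations for $H$ and $h'$ are the derivatives of (2) in $t$ and in $\theta$. The equation for $J$ follows from that for $H$ and from $Lh=H$. The remaining two follow by substitution. Geometrically, these five functions come from time translation, dilation, spatial translations and rotations.

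## 3. The flow of an ellipsoid

Fix $\ell>2$. Let $\{M_t\}_{0\le t<T}$ be the maximal flow starting from
$$\{(x,y)\in\mathbb R^{j+1}\oplus\mathbb R^k:\ |x|^2+|y|^2/\ell^2=1\}.$$
By (F1), it is $G$-invariant and strictly convex. As $t\to T$, it shrinks to the origin and $a/b\to1$. Note that $J>0$ and $b\le1$.

**Lemma.** *At each time, the functions*
$$f_1=\frac HJ,\qquad f_2=\frac{\sin\theta}{J},\qquad f_3=\frac{h'}{\cos\theta}$$
*are nondecreasing on $[0,\pi/2]$. Moreover, $f_1\le n$.*

*Proof.* All three functions are smooth, and even about $\pi/2$. For $f_3$ this holds because $h'$ and $\cos\theta$ are odd about $\pi/2$ and the zero of $\cos\theta$ is simple. The function $f_1$ is also even about $0$, while $f_2$ and $f_3$ vanish at $0$.

*Initial values.* At $t=0$ we have $h^2=\cos^2\theta+\ell^2\sin^2\theta$. This gives $\lambda=h$, $\mu=h/\ell^2$ and $\kappa=h^3/\ell^2$. Therefore
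$$f_1=j+\frac{k-1+h^2}{\ell^2}\le n,\qquad f_2=(\ell^2+\cot^2\theta)^{-1/2},\qquad f_3=(\ell^2-1)f_2,$$
and all three are increasing.

*Evolution.* Let $f$ be one of the quotients, and let $w$ be its denominator. By (3),
$$f_t=Df-qf,\qquad Df:=\kappa^2f''+\Big((k-1)\mu^2\cot\theta-j\lambda^2\tan\theta+2\kappa^2\frac{w'}w\Big)f',\tag{4}$$
where $q=0$ for $f_1$, and $q=Q$ for $f_2$ and $f_3$. In each case $q$ is nonnegative and nonincreasing in $\theta$.

The function $w'/w$ is either smooth or equal to $-\tan\theta$. Since $f$ is even about $\pi/2$, we have $-f'\tan\theta\to f''(\pi/2)$ as $\theta\to\pi/2$. Likewise $f_1'\cot\theta\to f_1''(0)$ as $\theta\to0$. So (4) extends to each endpoint about which $f$ is even, and there $Df$ is a positive multiple of $f''$. Thus $Df\le0$ at local maxima and $Df\ge0$ at local minima, including at those endpoints.

*Maximum principle.* Suppose that $f$ fails to be nondecreasing at some time $t_*$. For small $\varepsilon>0$, the function
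$$f(\theta_1,t)-f(\theta_2,t)-\varepsilon t,\qquad 0\le\theta_1\le\theta_2\le\pi/2,\quad0\le t\le t_*,$$
has a positive maximum. At a maximum point we have $t>0$, $\theta_1<\theta_2$, $f(\theta_1)>f(\theta_2)$, and
$$f_t(\theta_1)\ge f_t(\theta_2)+\varepsilon.\tag{5}$$
Moreover, $\theta_1$ maximizes $f$ on $[0,\theta_2]$, and $\theta_2$ minimizes $f$ on $[\theta_1,\pi/2]$.

If $f=f_1$, then $f_t(\theta_1)\le0\le f_t(\theta_2)$, contradicting (5). If $f=f_2$ or $f=f_3$, then
$$f_t(\theta_2)\ge-Q(\theta_2)f(\theta_2)\ge-Q(\theta_2)f(\theta_1).$$
When $\theta_1=0$, the right side is $0=f_t(\theta_1)$. When $\theta_1>0$, we have $f(\theta_1)\ge f(0)=0$, so the right side is at least $-Q(\theta_1)f(\theta_1)\ge f_t(\theta_1)$. Both cases contradict (5).

Finally, $f_1$ is maximal at $\pi/2$ at every time. Hence $\partial_tf_1(\pi/2,t)\le0$, and the bound $f_1\le n$ persists. ∎

The estimates we need are elementary consequences of the Lemma.

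**Proposition.** *For $0<t<T$, the following statements hold. They are all invariant under parabolic rescaling.*

*(a) $b\le h\le a$ and $\kappa,\mu\le\lambda$. In particular, $j\lambda\le H\le n\lambda$.*

*(b) Every point has an interior tangent ball of radius $1/\lambda$.*

*(c) $2j(T-t)\le b^2\le2n(T-t)$.*

*(d) The ratio $a/b$ is nonincreasing in time.*

*(e) $V\sin\theta-\dfrac b{2t}\le H\le V\,\dfrac ha$.*

*(f) $\dfrac j{b^2}\le\dfrac Hh\le\dfrac{8n}{b^2}$.*

*Proof.* (a) Since $f_3\ge f_3(0)=0$, we have $h'\ge0$. This gives $b\le h\le a$ and $\mu\le1/h\le\lambda$. Also,
$$0\le f_3'\cos\theta=h''+h'\tan\theta=\frac1\kappa-\frac1\lambda.$$

(b) Since $f_3=dh/d(\sin\theta)$ is nondecreasing, $h$ is a convex function of $\sin\theta$. It therefore lies above its tangent lines: for all $\theta,\phi\in[0,\pi/2]$,
$$h(\phi)\ge h(\theta)+f_3(\theta)(\sin\phi-\sin\theta)=\frac1{\lambda(\theta)}+f_3(\theta)\sin\phi.$$
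Consider the ball of radius $1/\lambda(\theta)$ centered at $X-\nu/\lambda(\theta)=f_3(\theta)v$. In any direction with angle $\phi$, its support function is at most the right side above. So $M_t$ encloses this ball, which touches it at $X$.

(c) Since $\lambda(0)=1/b$, part (a) gives $-\frac d{dt}b^2=2bH(0)\in[2j,2n]$. Integrate from $t$ to $T$.

(d) Since $h/H=1/f_1-2t$, the function $H/h$ is nondecreasing in $\theta$. Thus
$$\frac j{b^2}\le\frac{H(0)}b\le\frac Hh\le\frac Va.\tag{6}$$
In particular, $\frac d{dt}\log(a/b)=H(0)/b-V/a\le0$.

(e) The upper bound is in (6). The inequality $f_2(\theta)\le f_2(\pi/2)$ says that
$$h+2tH\ge(a+2tV)\sin\theta.$$
Together with (1), this gives the lower bound.

(f) By (6), it remains to show that $V/a\le8n/b^2$. If $t\le1/(4n)$, then $f_1\le n$ gives $V\le na+V/2$. So $V/a\le2n$, which suffices because $b\le1$.

If $t\ge1/(4n)$, choose $\theta$ with $\sin\theta=b/(2a)$. At this angle, (1) and $h\ge b$ give $r\ge b/2$. Hence $H\le n\lambda\le n/r\le2n/b$. By (e),
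$$\frac Va\le\frac2b\Big(\frac{2n}b+\frac b{2t}\Big)=\frac{4n}{b^2}+\frac1t\le\frac{8n}{b^2}.\qquad∎$$

## 4. Proof of the Theorem

### Step 1. The ancient solution

Along the flow of Section 3, the ratio $a/b$ decreases continuously from $\ell>2$ to $1$. Shift time and rescale parabolically so that the flow becomes extinct at $t=0$ and has $a/b=2$ at $t=-1$. Let $t_\ell<-1$ be the new initial time. By (c) and (f),
$$2j|t|\le b^2\le2n|t|,\qquad\frac1{2n|t|}\le\frac Hh\le\frac{4n}{|t|}.\tag{7}$$
At $\theta=\pi/2$, this gives
$$0\le-\frac d{dt}\log a\le\frac{4n}{|t|}.\tag{8}$$
Since $a(-1)=2b(-1)\le\sqrt{8n}$, we obtain from (8) and (d) that
$$a(t)\le\sqrt{8n}\,|t|^{4n}\quad(t_\ell\le t\le-1),\qquad a(t)\le2b(t)\le\sqrt{8n|t|}\quad(-1\le t<0).\tag{9}$$
At time $t_\ell$ we have $a=\ell b\ge\ell$. Hence $t_\ell\to-\infty$ as $\ell\to\infty$.

Each time slice lies in the closed ball of radius $a$ about the origin. It encloses and touches the ball of radius $b$. It also satisfies $H\le4n|X|/|t|$, because $h=\langle X,\nu\rangle\le|X|$. By (F3) and (9), a subsequence converges to a closed, convex, $G$-invariant flow, which from now on we call $\{M_t\}_{t<0}$.

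This flow is strictly convex by (F2). It shrinks to the origin by (9), and it becomes round by (F1). This proves **1**.

Statements (a), (b), (d), (7) and (8) pass to the limit, as does $a(-1)=2b(-1)$. The error term in (e) is now $b/(2(t-t_\ell))$, which tends to $0$. So the limit satisfies
$$V\sin\theta\le H\le Vh/a\le V.$$
With (1), this proves $(*)$.

By (a) and (b), every point has an interior ball of radius $1/\lambda\ge j/H$. Exterior balls of every radius exist by convexity. The $j$ largest principal curvatures equal $\lambda$, so
$$\kappa_1+\dots+\kappa_{n-j+1}=H-(j-1)\lambda\ge H/j.$$
This proves **2**.

### Step 2. The cylinder

By (d), the ratio $a/b$ has a limit $\eta\in[2,\infty]$ as $t\to-\infty$. Let $R_i\to\infty$. The flows $R_i^{-1}M_{R_i^2t}$ also satisfy (7). By (F3), a subsequence converges to a convex, $G$-invariant flow $\{N_t\}_{t<0}$.

Suppose that $\eta<\infty$. Then $N_t$ is closed, and its radii satisfy $a=\eta b\le\eta\sqrt{2n|t|}$ at all times. So it shrinks to the origin without becoming round, contradicting (F1) and (F2).

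Hence $\eta=\infty$. By (7), as $t\to-\infty$,
$$\frac a{\sqrt{|t|}}\to\infty,\qquad V\sqrt{|t|}\ge\frac a{2n\sqrt{|t|}}\to\infty,\qquad Va\to\infty.\tag{10}$$
Since $\operatorname{diam}M_t=2a$ and $|A|\ge H/\sqrt n$, this proves **4**.

By (10), the closed convex set bounded by $N_t$ contains $\mathbb R^k$. It is therefore invariant under translations along $\mathbb R^k$. By $O(j+1)$-symmetry, $N_t=S^j(\beta(t))\times\mathbb R^k$, where $\beta^2\le2n|t|$ by (7). The flow equation gives $\frac d{dt}\beta^2=-2j$, so $\beta^2=2j|t|$. This limit does not depend on the subsequence, which proves **3**.

### Step 3. The tips

Let $t_i\to-\infty$. Put $V_i=V(t_i)$, $a_i=a(t_i)$ and
$$M^i_\tau=V_i\,(M_t-a_iv),\qquad t=t_i+\tau/V_i^2.$$
For $\tau$ in a compact interval, (10) gives $t/t_i\to1$ uniformly. Then (8) gives $a(t)/a_i\to1$. By (7), for large $i$,
$$\max_{M^i_\tau}H=\frac{V(t)}{V_i}\le8n^2\,\frac{a(t)}{a_i}\,\frac{|t_i|}{|t|}\le9n^2.$$
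So the tip of $M^i_\tau$ lies within distance $9n^2|\tau|$ of the origin. By **2**, it has an interior ball of radius $1/(9n^2)$. By (F3), a subsequence converges to a convex, $O(j+1)$-invariant flow $\{N_\tau\}_{\tau\in\mathbb R}$. Let $W(\tau)=\lim V(t)/V_i$ be the mean curvature at its tip, so that $W(0)=1$.

*The limit translates.* At a point $(x,y)\in M_t$ with $y\ne0$, we have $\sin\theta=\langle\nu,y/|y|\rangle$. On bounded sets in the rescaled coordinates, $y/|y|\to v$ uniformly, because $V_ia_i\to\infty$. Since $b/a\to0$, the inequalities $(*)$ become
$$H=W(\tau)\langle\nu,v\rangle\quad\text{on }N_\tau.$$
Thus the family $N_\tau+\big(\int_0^\tau W\big)v$ has zero normal velocity, and every $N_\tau$ is a translate of $N_0$. It follows that $W(\tau)=\max_{N_\tau}H$ is constant. Therefore $W\equiv1$ and $N_\tau=N_0-\tau v$.

*The limit splits.* Let $0\ne z\in\mathbb E$. Consider the rotation from $v$ towards $z$ through the angle $|z|/(V_ia_i)$, centered at $-V_ia_iv$. It preserves $M^i_\tau$, and it converges to translation by $z$ as $i\to\infty$. Hence $N_0=\Sigma\times\mathbb E$. Here $\Sigma\subset\mathbb R^{j+1}\oplus\mathbb Rv$ is complete, convex and rotationally symmetric, has its tip at $0$, and satisfies $H=\langle\nu,v\rangle$.

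*The factor $\Sigma$ is the bowl.* Near the tip, write $\Sigma$ as a graph $\{x-u(\rho)v\}$ with $\rho=|x|$. The slope angle $\phi=\arctan u_\rho$ satisfies
$$\phi_\rho=1-\frac j\rho\tan\phi,\qquad\phi(0)=0.$$
For any two solutions, $(\phi_1-\phi_2)^2$ is nonincreasing and vanishes at $0$. So the solution is unique. Since the bowl is an entire graph solving the same equation, $\Sigma=\mathrm{Bowl}(v)$. The limit again does not depend on the subsequence, which proves **5**. ∎

The times used in [HH] maximize $|t|^{1/2}V(t)$ over $[-i,-1]$. By (10) they tend to $-\infty$, so the tip statement of [HH] is a special case of **5**.

## References

[AW] S. Altschuler, L. Wu, *Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle*, Calc. Var. PDE 2 (1994).

[An1] B. Andrews, *Harnack inequalities for evolving hypersurfaces*, Math. Z. 217 (1994).

[An2] B. Andrews, *Noncollapsing in mean-convex mean curvature flow*, Geom. Topol. 16 (2012).

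[Ang1] S. Angenent, *The zero set of a solution of a parabolic equation*, J. Reine Angew. Math. 390 (1988).

[Ang2] S. Angenent, *Formal asymptotic expansions for symmetric ancient ovals in mean curvature flow*, Netw. Heterog. Media 8 (2013).

[ADS] S. Angenent, P. Daskalopoulos, N. Šešum, *Unique asymptotics of ancient convex mean curvature flow solutions*, J. Differential Geom. 111 (2019).

[BL] R. Bamler, Y. Lai, *Classification of ancient cylindrical mean curvature flows and the Mean Convex Neighborhood Conjecture*, arXiv:2512.24524.

[BLT1] T. Bourni, M. Langford, G. Tinaglia, *Collapsing ancient solutions of mean curvature flow*, J. Differential Geom. 119 (2021).

[BLT2] T. Bourni, M. Langford, G. Tinaglia, *Convex ancient solutions to mean curvature flow*, arXiv:1907.03932.

[CDZ] B. Choi, W. Du, Z. Zhao, *Classification of ancient ovals in higher dimensional mean curvature flow*, arXiv:2601.09441.

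[CH] K. Choi, R. Haslhofer, *Ancient cylindrical flows with fast or slow convergence*, arXiv:2608.30787.

[DH] W. Du, R. Haslhofer, *On uniqueness and nonuniqueness of ancient ovals*, arXiv:2105.13830.

[EH] K. Ecker, G. Huisken, *Interior estimates for hypersurfaces moving by mean curvature*, Invent. Math. 105 (1991).

[Ha1] R. Hamilton, *Four-manifolds with positive curvature operator*, J. Differential Geom. 24 (1986).

[Ha2] R. Hamilton, *Harnack estimate for the mean curvature flow*, J. Differential Geom. 41 (1995).

[HH] R. Haslhofer, O. Hershkovits, *Ancient solutions of the mean curvature flow*, Comm. Anal. Geom. 24 (2016); arXiv:1308.4095.

[HK] R. Haslhofer, B. Kleiner, *Mean curvature flow of mean convex hypersurfaces*, Comm. Pure Appl. Math. 70 (2017).

[Hu1] G. Huisken, *Flow by mean curvature of convex surfaces into spheres*, J. Differential Geom. 20 (1984).

[Hu2] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990).

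[La] M. Langford, *Sharp one-sided curvature estimates for mean curvature flow*, arXiv:1701.05372.

[LZ] P. Lu, J. Zhou, *Ancient solutions for Andrews' hypersurface flow*, arXiv:1812.04926.

[RS] S. Risa, C. Sinestrari, *Non-homothetic convex ancient solutions for flows by high powers of curvature*, arXiv:2203.05259.

[Sm] K. Smoczyk, *Starshaped hypersurfaces and the mean curvature flow*, Manuscripta Math. 95 (1998).

[Wa] X.-J. Wang, *Convex solutions to the mean curvature flow*, Ann. of Math. 173 (2011).

[Wh] B. White, *The nature of singularities in mean curvature flow of mean-convex sets*, J. Amer. Math. Soc. 16 (2003).
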